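\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Dfi}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\p}{\partial}
\newcommand{\vae}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\tr}{\mathsf{T}}

\begin{document}
\title[A short proof of regularity for scale-invariant energies]{A short proof of the regularity of critical immersions for scale-invariant curvature energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lan recently proved that, in dimension $n=2h$, weak critical immersions of scale-invariant curvature energies with leading term $\int_\Sigma|\nabla^{(h-1)}\II|_g^2\,\dvol_g$ are real-analytic in harmonic coordinates. We give a short proof of this theorem, valid for all even $n\ge2$ and all codimensions. Working in an arbitrary chart, we test the first variation with approximate infinitesimal bendings built from the Bogovski\u{\i} operator. Hole filling then gives Morrey decay of the second fundamental form. The immersion is therefore locally a graph, and classical elliptic theory applies.
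\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Analytical and variational setting}
When a variational problem is invariant under scaling, its natural Sobolev space typically just misses $L^\infty$, and its Euler--Lagrange equation contains terms that are merely integrable. Regularity then has to come from the structure of these terms, as in H\'elein's method of moving frames~\cite{Helein} or Rivi\`ere's method of conservation laws~\cite{Riv07}. Curvature energies of immersions have a second difficulty: they do not see the parametrization, so the equation is degenerate. The usual remedy is to construct good coordinates first, conformal ones for surfaces~\cite{MS,Helein} and harmonic ones in higher dimensions~\cite{MR}.

With these tools, the regularity of weak critical immersions was proved by Rivi\`ere~\cite{Riv08} for the Willmore energy, by Bernard, Lan, Martino and Rivi\`ere~\cite{BLMR} for scale-invariant energies in dimension four, and by Lan~\cite{Lan} in every higher even dimension. Here we prove these results by a single argument that needs neither good coordinates nor potentials for conservation laws.

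Let $\Sigma$ be a closed oriented manifold of dimension $n=2h$, with a smooth reference metric $\bar g$, and let $m>n$. The following class comes from~\cite{Riv14,MR}.

\begin{Dfi}
The space $\mathcal I_{h-1,2}(\Sigma,\R^m)$ of weak immersions consists of the maps $\Phi\in W^{h+1,2}(\Sigma,\R^m)$ whose induced metric $g=g_\Phi$ satisfies $\La^{-1}\bar g\le g\le\La\bar g$ almost everywhere, for some $\La\ge1$.
\end{Dfi}

Let $\II$ be the $\R^m$-valued second fundamental form of $\Phi$. Let $\nabla$ be the Levi-Civita connection of $g$, acting componentwise on $\R^m$-valued tensors. Denote by $\{P_\lambda\}_{\lambda\in\mathcal L}$ the finite family of complete $g$-contractions of the tensors
\[
 \big(\nabla^{(k_1)}\II\cdot\nabla^{(k_2)}\II\big)\otimes\cdots\otimes\big(\nabla^{(k_{2s-1})}\II\cdot\nabla^{(k_{2s})}\II\big),
 \qquad s\ge2,\quad 0\le k_i\le h-1,\quad \sum_{i=1}^{2s}(k_i+1)=n.
\]
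For real coefficients $\vec c=(c_\lambda)_{\lambda\in\mathcal L}$, set
\begin{equation}\label{eq:E}
 E_{\vec c}(\Phi)=\int_\Sigma\Big(\big|\nabla^{(h-1)}\II\big|_g^2+\sum_{\lambda\in\mathcal L}c_\lambda P_\lambda(\Phi)\Big)\,\dvol_g .
\end{equation}

\subsection{The main result}
We call $\Phi$ a \emph{weak critical point} if $\frac d{dt}E_{\vec c}(\Phi+tw)|_{t=0}=0$ for every smooth $w\colon\Sigma\to\R^m$. As in~\cite{Lan}, \emph{$g$-harmonic coordinates} are locally bi-Lipschitz charts whose components are weakly $g$-harmonic.

\begin{Th}[\cite{Riv08,BLMR,Lan}]\label{th:main}
Let $n=2h\ge2$ and $m>n$, and let $\vec c$ be arbitrary. If $\Phi\in\mathcal I_{h-1,2}(\Sigma,\R^m)$ is a weak critical point of $E_{\vec c}$, then $\Phi$ is real-analytic in every system of $g_\Phi$-harmonic coordinates.
\end{Th}

We show that near each point, the orthogonal projection of $\Phi$ to a suitable $n$-plane is a bi-Lipschitz chart in which $\Phi$ is analytic. The existence of harmonic coordinates is a consequence of the proof.

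\subsection{Geometric background}
For $n=2$ the set $\mathcal L$ is empty, and~\eqref{eq:E} is a multiple of the Willmore energy plus a topological term. Conformally invariant analogues in higher even dimensions appear in the renormalized area of Graham and Witten~\cite{GW}. The four-dimensional one was computed by Guven~\cite{Guven} for hypersurfaces, and by Graham--Reichert~\cite{GR} and Zhang~\cite{Zhang} in general. These energies belong to the family~\eqref{eq:E} after normalization; see~\cite[Sec.~1.3]{Lan}, and~\cite{LMR} for a survey. No sign condition is placed on $\vec c$, so $E_{\vec c}$ need not be bounded below.

\subsection{Strategy of the proof and relation to earlier work}
The obstacle to regularity is the part of the first variation that comes from the variation $\dot g$ of the metric. It pairs $\dot g$ with an $L^1$ function that is quadratic in $\II$ and its derivatives. It is thus controlled by $\|\dot g\|_{L^\infty}$, which the $W^{h+1,2}$ norm of the variation field does not bound. We avoid the obstacle by choosing variations that hardly change the metric.

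Given a test function $\vp$, we construct a field $w$ with
\[
 dw=\Om\,d\Phi+\xi ,
\]
where $\Om$ is an antisymmetric matrix field and $\xi$ is small in $L^\infty\cap W^{h,2}$. The term $\Om\,d\Phi$ does not change $g$. We choose $\Om$ so that it changes $\II$ by the normal part of $D^2\vp$, up to a rotation and a small error. The field $\Om$ is not controlled in $L^\infty$, but the energy only sees its derivatives. The compatibility conditions for $\Om$ and $w$ fail only by a Jacobian, and this is why $\xi$ is bounded.

Testing with $w$ shows that $\II$ almost solves a linear elliptic system, and hole filling gives Morrey decay of $\II$. The tangent plane is then H\"older continuous, so $\Phi$ is locally a graph. For a graph the Euler--Lagrange system is no longer degenerate.

The closest earlier work is~\cite{Lan}, which treats $n\ge6$ and relies on~\cite{Riv08,BLMR} for $n=2,4$. It starts from the harmonic coordinates of~\cite{MR} and constructs potentials for the Noether currents of translations, dilations and rotations. This requires estimates for elliptic and Hodge--Dirac operators with critical coefficients in negative-order Sobolev--Lorentz spaces, and a system of structural identities for the potentials. None of these is used below. (For $n=2$, a proof by Lan that avoids conformal coordinates is reported in the introduction of~\cite{BLMR}.) Besides standard facts on function spaces, we quote the homotopy operators of~\cite{CM}, the theorem of~\cite{CLMS} when $n=2$, and classical elliptic theory~\cite{Morrey58,Morrey66}.

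Several ideas are borrowed. The rotation field $\Om$ is a classical device in the theory of infinitesimal bendings; see~\cite[Ch.~12]{Spivak}, and~\cite{Hornung} for bendings as variations of bending energies. Our use of rotation invariance is the counterpart, for test functions, of the conservation law in~\cite{Riv08,Bernard}. The gain of an $L^\infty$ bound from a quadratic curvature term is the mechanism behind~\cite{MS,Helein,MR}. Hole filling is due to Widman~\cite{Widman}. Proving decay of $\II$ first and then working with graphs is the scheme Simon~\cite{Simon} used for Willmore minimizers. As in~\cite{Lan}, we pass from Morrey decay to higher integrability by the estimate of Adams~\cite{Adams}. What is new here is the variation of Lemma~\ref{lm:variation} and its use in Proposition~\ref{prop:linear}.

Section~\ref{sec:prelim} fixes notation and collects the tools. Section~\ref{sec:graphs} treats critical graphs, Section~\ref{sec:struct} constructs the variations, and Section~\ref{sec:proof} proves Theorem~\ref{th:main}.

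\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and product inequalities}
We write $B_r=B_r(0)\subset\R^n$ and $B=B_1$. The symbol $D$ is the flat derivative, $L^{p,q}$ is the Lorentz space, and $I_bF=|x|^{b-n}*F$. Repeated indices are summed.

For an open set $U\subset\R^n$ and an integer $0\le a\le h$, let $X_a(U)$ be the space with norm
\[
 \|Z\|_{a,U}=\sum_{k=0}^{h-a}\|D^kZ\|_{L^{n/(a+k)}(U)},\qquad n/0=\infty .
\]
We omit $U$ when $U=B$. The Leibniz rule and H\"older's inequality give
\begin{equation}\label{eq:product}
 \|ZZ'\|_{a+b,U}\le C\|Z\|_{a,U}\|Z'\|_{b,U}\qquad(a+b\le h).
\end{equation}
By the Sobolev embedding, $X_0(B)=L^\infty\cap W^{h,2}(B)$ and $X_a(B)=W^{h-a,2}(B)$ for $a\ge1$, with equivalent norms.

A \emph{weak immersion of $U$} is a locally Lipschitz map $\Phi\colon U\to\R^m$ such that the $m\times n$ matrix $u=D\Phi$ lies in $X_0(U)$ and
\begin{equation}\label{eq:Lambda}
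 \La^{-1}|\tau|^2\le|u\tau|^2\le\La|\tau|^2\qquad\text{a.e., for all }\tau\in\R^n .
\end{equation}
With $u_j=\p_j\Phi$, we have
\[
 g=u^\tr u,\qquad u^+:=g^{-1}u^\tr,\qquad N:=\mathrm{Id}-uu^+,\qquad \II_{ij}=N\p_iu_j=\II_{ji}.
\]
Here $N$ is the orthogonal projection to the normal space, $Nu=0$, and $u^+u=\mathrm{Id}$. Differentiating $Nu=0$ and $N^2=N$ gives
\begin{equation}\label{eq:DN}
 \p_iN=-(N\p_iu)u^+-\big((N\p_iu)u^+\big)^\tr .
\end{equation}
For a weak immersion of $B$ we put
\[
 \vae=\|Du\|_1,\qquad e=\|\II\|_1 .
\]
Unless stated otherwise, constants $C$ depend only on $n$, $m$, $\La$ and $\vec c$. Suppose $\vae\le1$, and let $\phi$ be a fixed smooth function on the set of injective matrices, such as $g$, $u^+$ or $N$. The chain rule, \eqref{eq:product} and~\eqref{eq:DN} give
\begin{equation}\label{eq:basic}
 \|\phi(u)\|_0\le C,\qquad\|D(\phi(u))\|_1\le C\vae,\qquad e\le C\vae,\qquad\|DN\|_1\le Ce .
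\end{equation}

\subsection{The energy density}
We give \emph{weight} $k$ to the components of $D^ku$ and $D^kg$, and weight $k+1$ to those of $D^k\II$. A factor of weight $a\le h$ lies in $L^{n/a}$, so a product of such factors with total weight $n$ is integrable. We write $\langle\cdot,\cdot\rangle_g$ for the contraction of all coordinate indices with $g^{-1}$, combined with the scalar product of $\R^m$.

\begin{Lm}\label{lm:density}
In a chart, $E_{\vec c}=\int L\,dx$, where
\[
 L=|D^{h-1}\II|_g^2\sqrt{\det g}+L'
\]
is a function of $D^kg$ and $D^k\II$, $0\le k\le h-1$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L'$ is a finite sum of monomials $\phi(g)Z_1\cdots Z_s$ of total weight $n$, with $\phi$ real-analytic and $s\ge3$. Each $Z_i$ is a component of some $D^kg$ with $k\ge1$ or of some $D^k\II$ with $k\ge0$, and at least two are of the second kind.
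\item For every antisymmetric $m\times m$ matrix $\Om$,
\[
 \sum_{k=0}^{h-1}\frac{\p L}{\p(D^k\II)}\cdot\Om D^k\II=0 .
\]
\end{enumerate}
\end{Lm}
\begin{proof}
The Christoffel symbols depend only on $g$ and have weight one. By induction, $\nabla^{(k)}\II-D^k\II$ is a sum of terms of weight $k+1$, each linear in one of $\II,\dots,D^{k-1}\II$ and containing a derivative of $g$. Substituting in~\eqref{eq:E} gives (i). The $\R^m$-valued factors occur only through scalar products, so $L$ is unchanged when all the $D^k\II$ are multiplied by $\exp(t\Om)$. Differentiating at $t=0$ gives (ii).
\end{proof}

We call a weak immersion of $U$ \emph{critical} if the first variation of $\int_UL\,dx$ vanishes for all $w\in C_c^\infty(U,\R^m)$. We call $w$ \emph{admissible} if it has compact support in $U$ and $Dw\in X_0(U)$.

\begin{Lm}\label{lm:admissible}
For admissible $w$, the first variation exists and can be computed under the integral sign. If $\Phi$ is critical, it vanishes.
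\end{Lm}
\begin{proof}
Expanding $g$ and $\II$, we can write $L=F(u,Du,\dots,D^hu)$ as a sum of monomials of weight $n$ in $Du,\dots,D^hu$, with coefficients smooth in $u$. For small $t$, the matrices $u+tDw$ stay in a compact set of injective matrices. By H\"older's inequality and dominated convergence, the first variation is
\[
 \sum_{k=0}^h\int_UF_k\cdot D^{k+1}w,\qquad F_k=\frac{\p F}{\p(D^ku)}\in L^{n/(n-k)}(U).
\]
Let $w_j$ be mollifications of $w$. Then $Dw_j\to Dw$ boundedly almost everywhere, and $D^{k+1}w_j\to D^{k+1}w$ in $L^{n/k}$ for $1\le k\le h$. So the vanishing of the first variation passes from $w_j$ to $w$.
\end{proof}

\subsection{Homotopy operators and Jacobians}
We use the regularized Poincar\'e operator $R$ and the Bogovski\u{\i} operator $T$ of the unit ball. Both are linear, lower the degree of a differential form by one, and act componentwise on vector- or matrix-valued forms. The operator $R$ acts on forms on $B$. The operator $T$ acts on forms with compact support in $B$ and produces forms with compact support in $B$. Costabel and McIntosh~\cite[Sec.~3, in particular Cor.~3.4 and Rem.~3.5]{CM} prove the following for $S\in\{R,T\}$:
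\begin{align}
 \omega&=dS\omega+Sd\omega&&\text{for $1$-forms $\omega\in L^2$},\label{eq:homotopy}\\
 \|S\omega\|_{W^{k+1,2}(B)}&\le C_k\|\omega\|_{W^{k,2}(B)}&&\text{for }k\ge0,\label{eq:Sgain}\\
 |S\omega|&\le C\,I_1(|\omega|\mathbf 1_B)&&\text{in }B,\label{eq:Skernel}\\
 \|S\omega\|_{W^{1,1}(B)}&\le C\|\tilde\omega\|_{\mathcal H^1(\R^n)}.\label{eq:SHardy}
\end{align}
In~\eqref{eq:SHardy}, $\mathcal H^1$ is the Hardy space and $\tilde\omega$ is any extension of $\omega$ if $S=R$, and the extension by zero if $S=T$. This is the case $F^0_{1,2}\to F^1_{1,2}$ of their result.

We also use these standard facts on Lorentz spaces~\cite{BS,Tartar}:
\[
 W^{h-1,2}(B)\subset L^{n,2}(B),\qquad W^{1,1}(B)\subset L^{\frac n{n-1},1}(B),\qquad I_1\colon L^{n,1}\to L^\infty ,
\]
and, for $n\ge4$, $L^{n,2}\cdot L^{n,2}\subset L^{n/2,1}$ and $I_1\colon L^{n/2,1}\to L^{n,1}$.

\begin{Lm}\label{lm:jacobian}
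Let $f_1,f_2\in W^{h,2}(B)$ and $S\in\{R,T\}$. If $S=T$, assume that $f_2$ has compact support in $B$. Then
\[
 \|S(df_1\wedge df_2)\|_1+\|S(df_1\wedge df_2)\|_{L^{n,1}(B)}\le C\|Df_1\|_1\|Df_2\|_1 .
\]
\end{Lm}
\begin{proof}
Let $n\ge4$. The right-hand side bounds $df_1\wedge df_2$ in $X_2(B)=W^{h-2,2}(B)$ by~\eqref{eq:product}, and in $L^{n/2,1}$ by the facts above. Apply~\eqref{eq:Sgain} and~\eqref{eq:Skernel}.

Let $n=2$. Extend $f_1$ and $f_2$ to $\R^2$ with comparable Dirichlet energies, extending $f_2$ by zero if $S=T$. By~\cite{CLMS}, $\|df_1\wedge df_2\|_{\mathcal H^1}\le C\|Df_1\|_{L^2}\|Df_2\|_{L^2}$. Apply~\eqref{eq:SHardy} and $W^{1,1}(B)\subset L^{2,1}(B)\subset L^2(B)=X_1(B)$.
\end{proof}

\section{Elliptic regularity for critical graphs}\label{sec:graphs}
This section shows that a critical graph with Morrey decay is analytic. Constants here may depend on the functions involved. We first recall the classical interior $L^p$ and Schauder theory; see~\cite[Sec.~6.4]{Morrey66}, and also~\cite{DK} for part (i).

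\begin{Lm}\label{lm:classical}
Let $A$ be a continuous field of positive definite symmetric operators on the space of vector-valued symmetric $\ell$-tensors. Suppose that $f\in W^{\ell,2}(V)$ satisfies
\[
 \int_V\langle AD^\ell f,D^\ell\vp\rangle=\int_V\langle Y,D^\ell\vp\rangle\qquad\text{for all }\vp\in C_c^\infty(V).
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Y\in L^p_\loc$ with $2\le p<\infty$, then $D^\ell f\in L^p_\loc$.
\item If $A,Y\in C^{j,1/2}_\loc$ with $j\ge0$, then $D^\ell f\in C^{j,1/2}_\loc$.
\end{enumerate}
\end{Lm}

The next lemma is a form of Adams' estimate~\cite{Adams}, proved by Hedberg's method~\cite{Hedberg}.

\begin{Lm}\label{lm:riesz}
For $0<\delta<1$ there is $\kappa=\kappa(n,\delta)>1$ with the following property. Let $q\ge n$, and let $0\le G\in L^q(\R^n)$ satisfy $\int_{B_r(x)}G^n\le Cr^\delta$ for all balls. Then $I_b(G^a)\in L^{\kappa q/(a-b)}_\loc$ for all integers $1\le b<a\le n$.
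\end{Lm}
\begin{proof}
Put $\sigma=1-\delta/n$, so that $a\sigma>a-1\ge b$. H\"older's inequality gives $\int_{B_r(x)}G^a\le Cr^{n-a\sigma}$. Let $M$ be the maximal function of $G^a$; it lies in $L^{q/a,\infty}$. Summing over dyadic annuli inside and outside $B_r(x)$, we get
\[
 I_b(G^a)(x)\le C\big(r^bM(x)+r^{b-a\sigma}\big).
\]
The choice $r=M(x)^{-1/(a\sigma)}$ gives $I_b(G^a)\le CM^{1-b/(a\sigma)}\in L^{q/(a-b/\sigma),\infty}$. Take $\kappa>1$ smaller than each of the finitely many ratios $(a-b)/(a-b/\sigma)>1$.
\end{proof}

\begin{Prop}\label{prop:graph}
Let $f\colon U\to\R^{m-n}$ be such that $y\mapsto(y,f(y))$ is a critical weak immersion of $U$. Put $v=Df$ and $G=\sum_{k=1}^h|D^kv|^{1/k}$. Suppose that for some $\delta\in(0,1)$,
\begin{equation}\label{eq:MorreyG}
 \int_{U\cap B_r(y)}G^n\le Cr^\delta\qquad\text{for all balls }B_r(y).
\end{equation}
Then $f$ is real-analytic.
\end{Prop}
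\begin{proof}
\emph{Step 1: the equation.} By~\eqref{eq:MorreyG} and Morrey's Dirichlet growth theorem, $v$ is continuous. For a graph, $\II_{ij}=N(0,\p_i\p_jf)$, where $N$ is a function of $v$. So Lemma~\ref{lm:density} gives
\[
 L=\tfrac12\langle A(v)D^{h+1}f,D^{h+1}f\rangle+F',\qquad
 \tfrac12\langle A(v)Z,Z\rangle:=|N(0,Z)|_g^2\sqrt{\det g}.
\]
Here $F'$ is a sum of monomials of weight $n$ with at least three factors from $Dv,\dots,D^hv$, and all coefficients are analytic in $v$. No nonzero vertical vector is tangent to a graph, so $A(v)$ is positive definite. Criticality gives
\begin{equation}\label{eq:EL}
 \int\langle A(v)D^{h+1}f,D^{h+1}\vp\rangle=\sum_{k=0}^h\int\langle Q_k,D^{k+1}\vp\rangle
 \qquad\text{for }\vp\in C_c^\infty(U,\R^{m-n}),
\end{equation}
where $Q_k$ is a sum of monomials of weight $n-k$ in $Dv,\dots,D^hv$. In particular $|Q_k|\le CG^{n-k}$. The monomials of $Q_h=-\p F'/\p(D^hv)$ have weight $h$ and at least two factors, so $Q_h$ does not involve $D^hv$.

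Fix a ball $V\Subset U$ and $\chi\in C_c^\infty(U)$ with $\chi=1$ on $V$. Taylor's formula along rays gives
\[
 \psi(x)=\int\langle K_j(x-y),D^j\psi(y)\rangle\,dy,\qquad K_j(x)=c_{j,n}\,x^{\otimes j}|x|^{-n},
\]
for $\psi\in C_c^\infty(\R^n)$ and $j\ge1$. Apply this to $\psi=D^{k+1}\vp$ with $j=h-k$. For $\vp$ supported in $V$, the right-hand side of~\eqref{eq:EL} becomes $\int\langle Y,D^{h+1}\vp\rangle$, where
\[
 Y=Q_h+\sum_{k=0}^{h-1}Y_k,\qquad Y_k=\pm K_{h-k}*(\chi Q_k),
\]
and the convolution is taken with the tensor product.

\emph{Step 2: integrability.} Suppose that $G\in L^q_\loc(U)$ for some $q\ge n$; this holds for $q=n$. Let $G_0$ equal $G$ on the support of $\chi$ and zero elsewhere. Since $|Y_k|\le CI_{h-k}(G_0^{n-k})$, Lemma~\ref{lm:riesz} gives $Y_k\in L^{\kappa q/h}_\loc$. For $1\le j<h$,
\[
 |\chi D^jv|\le CI_1\big(|D(\chi D^jv)|\big)\le CI_1(G_0^{j+1})+CI_1\big(|D\chi||D^jv|\big).
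\]
The last term is locally bounded in $V$, so Lemma~\ref{lm:riesz} gives $D^jv\in L^{\kappa q/j}_\loc(V)$. Hence $Q_h$, and with it $Y$, lies in $L^{\kappa q/h}_\loc(V)$. By Lemma~\ref{lm:classical}(i), so does $D^hv$. As $V$ is arbitrary, $G\in L^{\kappa q}_\loc(U)$. Iterating, $G\in L^q_\loc(U)$ for all finite $q$.

\emph{Step 3: analyticity.} Convolution with $K_j$, $j\ge1$, locally gains at least one derivative in the Sobolev and H\"older scales. By Step~2 and the Sobolev embedding, $v\in C^{h-1,1/2}_\loc$, and $A(v)$, $Q_h$ and the $Y_k$ lie in $C^{0,1/2}_\loc$. Lemma~\ref{lm:classical}(ii) gives $D^hv\in C^{0,1/2}_\loc$. If $D^hv\in C^{j,1/2}_\loc$, then all $Q_k$ lie in $C^{j,1/2}_\loc$, while $A(v)$, $Q_h$ and the $Y_k$ lie in $C^{j+1,1/2}_\loc$. Hence $D^hv\in C^{j+1,1/2}_\loc$, and by induction $f$ is smooth.

Now~\eqref{eq:EL} is an analytic system of order $2h+2$. Its principal part comes from the left-hand side alone, and is elliptic because $A(v)$ is positive definite. Smooth solutions of analytic elliptic systems are analytic~\cite{Morrey58}.
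\end{proof}

\section{Structural identities and almost isometric variations}\label{sec:struct}
Throughout this section, $\Phi$ is a weak immersion of $B$ with $\vae\le1$. It need not be critical. Both constructions apply the homotopy formula~\eqref{eq:homotopy} twice: the first error is a Jacobian, and a symmetry reduces the second error to the first.

\subsection{A potential for the second fundamental form}
\begin{Lm}\label{lm:potential}
There is $\Psi\in W^{h+1,2}(B,\R^m)$ with $\|D^2\Psi-\II\|_1\le C\vae e$.
\end{Lm}
\begin{proof}
Let $\omega_j=N\,du_j=\II_{ij}\,dx^i$, and put $\Psi_j=R\omega_j$ and $\zeta_j=Rd\omega_j$. Then $d\Psi_j=\omega_j-\zeta_j$. Since $d\omega_j=dN\wedge du_j$, Lemma~\ref{lm:jacobian} and~\eqref{eq:basic} give
\[
 \|\zeta_j\|_1\le C\|DN\|_1\|Du\|_1\le C\vae e .
\]
Let $\omega=\Psi_j\,dx^j$. The symmetry of $\II$ means that $\omega_j\wedge dx^j=0$, so $d\omega=-\zeta_j\wedge dx^j$. Put $\Psi=R\omega$, which lies in $W^{h+1,2}$ by~\eqref{eq:Sgain}. Then $d\Psi=\omega-Rd\omega$, and therefore
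\[
 \p_i\p_j\Psi=\II_{ij}-(\zeta_j)_i-\p_i(Rd\omega)_j .
\]
Finally, $\|Rd\omega\|_{W^{h,2}}\le C\vae e$ by~\eqref{eq:Sgain}.
\end{proof}

\subsection{Construction of the variations}
For $\vp\in C_c^\infty(B,\R^m)$, write $[\vp]=\|D^{h+1}\vp\|_{L^2(B)}$. By the Poincar\'e and Sobolev inequalities, $\|D^2\vp\|_1\le C[\vp]$. A dot denotes the derivative at $t=0$ along $\Phi+tw$.

\begin{Lm}\label{lm:variation}
For each $\vp\in C_c^\infty(B,\R^m)$ there are an admissible $w$ and a field $\Om\in X_0(B)$ of antisymmetric $m\times m$ matrices such that
\[
 \|D\Om\|_1\le C[\vp],\qquad \|\dot g\|_0+\big\|\dot\II-\Om\,\II-ND^2\vp\big\|_1\le C\vae[\vp].
\]
\end{Lm}
\begin{proof}
\emph{Step 1: the rotation field.} Define a $1$-form $\alpha=\alpha_i\,dx^i$ with values in the antisymmetric matrices by
\[
 \alpha_i=N(\p_iD\vp)u^+-\big(N(\p_iD\vp)u^+\big)^\tr .
\]
Since $u^+u=\mathrm{Id}$ and $Nu=0$,
\begin{equation}\label{eq:alpha}
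 \alpha_iu_j=N\p_i\p_j\vp .
\end{equation}
This is symmetric in $i$ and $j$, so $\alpha\wedge d\Phi=0$.

Put $\Om=T\alpha$ and $\zeta=Td\alpha$, so that $\Om$ is antisymmetric and $d\Om=\alpha-\zeta$. Each entry of $\alpha$ is a sum of terms $\phi(u)\,d(\p_j\vp^l)$, so each entry of $d\alpha$ is a sum of Jacobians $d(\phi(u))\wedge d(\p_j\vp^l)$. By~\eqref{eq:product}, \eqref{eq:basic} and Lemma~\ref{lm:jacobian},
\begin{equation}\label{eq:zeta}
 \|\alpha\|_1\le C[\vp],\qquad\|\zeta\|_1+\|\zeta\|_{L^{n,1}}\le C\vae[\vp].
\end{equation}
This gives the bound for $D\Om$. Since $\vp$ is smooth, $\alpha\in W^{h,2}$, and hence $\Om\in W^{h+1,2}\subset X_0$. We never use the size of $\Om$ in $X_0$.

\emph{Step 2: the variation field.} We have $d(\Om\,d\Phi)=(\alpha-\zeta)\wedge d\Phi=-\zeta\wedge d\Phi$. Put
\[
 w=T(\Om\,d\Phi),\qquad\xi=T(\zeta\wedge d\Phi).
\]
Identifying $\R^m$-valued $1$-forms with $m\times n$ matrices, \eqref{eq:homotopy} gives
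\[
 Dw=\Om u+\xi .
\]
By~\eqref{eq:Sgain} and~\eqref{eq:product}, $\|\xi\|_{W^{h,2}}\le C\|\zeta\|_1$. By~\eqref{eq:Skernel}, $\|\xi\|_{L^\infty}\le C\|\zeta\|_{L^{n,1}}$. Thus
\begin{equation}\label{eq:xi}
 \|\xi\|_0\le C\vae[\vp].
\end{equation}
In particular $Dw\in X_0$. As $T$ preserves compact support, $w$ is admissible.

\emph{Step 3: the variations of $g$ and $\II$.} Since $\Om$ is antisymmetric, $\dot g=u^\tr\xi+\xi^\tr u$, and~\eqref{eq:xi} gives the bound for $\dot g$. Regard $N$ as a function of $u$, with differential $N'(u)$. For rotations $O$ we have $N(Ou)=ON(u)O^{-1}$, and so $N'(u)[\Om u]=\Om N-N\Om$. Differentiating $\II_{ij}=N\p_iu_j$ in $t$ and using~\eqref{eq:alpha},
\begin{align*}
 \dot\II_{ij}&=\big(\Om N-N\Om+N'(u)[\xi]\big)\p_iu_j+N\p_i(\Om u_j+\xi_j)\\
 &=\Om\,\II_{ij}+N(\p_i\Om)u_j+N\p_i\xi_j+N'(u)[\xi]\,\p_iu_j\\
 &=\Om\,\II_{ij}+N\p_i\p_j\vp+\big(-N\zeta_iu_j+N\p_i\xi_j+N'(u)[\xi]\,\p_iu_j\big).
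\end{align*}
The last bracket is bounded in $X_1$ by $C(\|\zeta\|_1+\|\xi\|_0)\le C\vae[\vp]$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{The first variation}
\begin{Prop}\label{prop:linear}
Let $\Phi$ be a critical weak immersion of $B$ with $\vae\le1$. Then
\begin{equation}\label{eq:linear}
 \bigg|\int_B\big\langle D^{h-1}\II,D^{h+1}\vp\big\rangle_g\,\dvol_g\bigg|\le C\vae e\,[\vp]
 \qquad\text{for all }\vp\in W_0^{h+1,2}(B,\R^m).
\end{equation}
\end{Prop}
\begin{proof}
By density we may take $\vp\in C_c^\infty$. Let $w$ and $\Om$ be given by Lemma~\ref{lm:variation}. For $0\le k\le h-1$, the Leibniz rule gives
\begin{equation}\label{eq:split}
 D^k\dot\II=\Om D^k\II+ND^{k+2}\vp+\varrho_k,\qquad\|\varrho_k\|_{L^{n/(k+1)}}\le C\vae[\vp].
\end{equation}
Indeed, the terms in which a derivative falls on $\Om$ are bounded by $C\|D\Om\|_1e$, and those in which one falls on $N$ by $C\|DN\|_1[\vp]$. By Lemma~\ref{lm:admissible},
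\[
 0=\sum_{k=0}^{h-1}\int_B\Big(\frac{\p L}{\p(D^kg)}\cdot D^k\dot g+\frac{\p L}{\p(D^k\II)}\cdot D^k\dot\II\Big)\,dx .
\]
We insert~\eqref{eq:split} and apply H\"older's inequality to each monomial. A factor of positive weight $a$ has $L^{n/a}$ norm at most $C\vae$, and at most $Ce$ if it is a component of some $D^k\II$. There are three kinds of terms to discard.
\begin{itemize}
\item The terms $\Om D^k\II$ cancel pointwise, by Lemma~\ref{lm:density}(ii).
\item Every monomial in a first partial derivative of $L$ retains a factor from some $D^k\II$. So the terms with $D^k\dot g$ or $\varrho_k$ are at most $Ce\cdot\vae[\vp]$.
\item Every monomial in $\p L'/\p(D^k\II)$ retains such a factor and at least one more of positive weight. So the terms of $L'$ with $ND^{k+2}\vp$ are at most $Ce\vae\cdot[\vp]$.
\end{itemize}
The only remaining term is $2\int_B\langle ND^{h-1}\II,D^{h+1}\vp\rangle_g\,\dvol_g$, which is therefore at most $C\vae e[\vp]$ in absolute value. Finally, differentiating $N\II=\II$ gives $\|ND^{h-1}\II-D^{h-1}\II\|_{L^2}\le C\vae e$.
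\end{proof}

\subsection{Morrey decay estimates}
The rescaling $\Phi\mapsto r^{-1}\Phi(x+r\,\cdot)$ preserves~\eqref{eq:Lambda} and criticality. It turns $\|Du\|_{1,B_r(x)}$ and $\|\II\|_{1,B_r(x)}$ into $\vae$ and $e$.

\begin{Th}\label{th:decay}
There are $\vae_0,\beta\in(0,1)$, depending only on $n,m,\La,\vec c$, such that every critical weak immersion of $B$ with $\vae\le\vae_0$ satisfies
\[
 \|\II\|_{1,B_r(x)}\le Cr^\beta\qquad\text{for }x\in B_{1/2},\ 0<r\le\tfrac12 .
\]
\end{Th}
\begin{proof}
Let $\Psi$ be as in Lemma~\ref{lm:potential}. Then $\|D^2\Psi\|_1\le Ce$, and~\eqref{eq:linear} remains true with $D^{h+1}\Psi$ in place of $D^{h-1}\II$. For $0<\rho\le1$, put $J(\rho)=\int_{B_\rho}|D^{h+1}\Psi|^2\le Ce^2$.

\emph{Step 1: hole filling.} Let $\mathcal A=B_\rho\setminus\overline{B_{\rho/2}}$, and let $p$ be the polynomial of degree at most $h$ with $\int_{\mathcal A}D^k(\Psi-p)=0$ for $k\le h$. Choose $\eta\in C_c^\infty(B_\rho)$ with $\eta=1$ on $B_{\rho/2}$ and $|D^k\eta|\le C\rho^{-k}$ for $k\le h+1$. Put $\vp=\eta(\Psi-p)$. Then $D^{h+1}\vp=D^{h+1}\Psi$ on $B_{\rho/2}$, and Poincar\'e's inequality on $\mathcal A$ gives
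\[
 \int_{\mathcal A}|D^{h+1}\vp|^2\le C\big(J(\rho)-J(\rho/2)\big).
\]
In particular $[\vp]\le Ce$. Testing with $\vp$ and using~\eqref{eq:Lambda}, we obtain
\[
 J(\rho/2)\le C_1\big(J(\rho)-J(\rho/2)\big)+C\vae e^2,\qquad\text{so}\qquad
 J(\rho/2)\le\frac{C_1}{1+C_1}J(\rho)+C\vae e^2 .
\]
By iteration, there is $\gamma\in(0,1)$ with
\begin{equation}\label{eq:J}
 J(\rho)\le C(\rho^{2\gamma}+\vae)e^2\qquad\text{for }0<\rho\le1 .
\end{equation}

\emph{Step 2: the lower derivatives.} Now let $p$ be the polynomial of degree at most $h$ with $\int_{B_\rho}D^k(\Psi-p)=0$ for $k\le h$. The Sobolev--Poincar\'e inequality gives $\|D^2(\Psi-p)\|_{1,B_\rho}\le CJ(\rho)^{1/2}$, and hence $\|D^2p\|_{1,B_\rho}\le Ce$. All norms are equivalent on polynomials of bounded degree, and all exponents in $\|\cdot\|_1$ are at most $n$. Therefore $\|D^2p\|_{1,B_{\rho^2}}\le C\rho\|D^2p\|_{1,B_\rho}\le C\rho e$. With~\eqref{eq:J} and Lemma~\ref{lm:potential}, this gives
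\[
 \|\II\|_{1,B_{\rho^2}}\le C\big(\rho^\gamma+\vae^{1/2}\big)e .
\]

\emph{Step 3: iteration.} Fix $\theta=\rho^2$ and $\vae_0$ so small that $\|\II\|_{1,B_\theta}\le e/2$ whenever $\vae\le\vae_0$. On every ball $B_r(x)\subset B$ we have $\|Du\|_{1,B_r(x)}\le\vae_0$. Rescaling therefore gives $\|\II\|_{1,B_{\theta r}(x)}\le\frac12\|\II\|_{1,B_r(x)}$, and the theorem follows by iteration.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Fix a point of $\Sigma$ and a smooth chart centered there. Since $\|Du\|_{1,B_r}\to0$ as $r\to0$, we may rescale and assume that $\Phi$ is a critical weak immersion of $B$ with $\vae\le\vae_0$. In this proof, constants may depend on $\Phi$.

\emph{Step 1: $\Phi$ is a graph near the origin.} By~\eqref{eq:DN} and Theorem~\ref{th:decay}, $\|DN\|_{L^n(B_r(x))}\le Cr^\beta$. So $N$ is continuous near $0$, by the Dirichlet growth theorem. After a rotation of $\R^m$, $N(0)$ is the projection to $\{0\}\times\R^{m-n}$. Write $\Phi=(\Phi',\Phi'')\in\R^n\times\R^{m-n}$. On a small ball $B_{2\rho}\subset B_{1/2}$, the operator norm of $N-N(0)$ is at most $\frac12$. There $|D\Phi''\tau|=|(N(0)-N)u\tau|\le\frac12|u\tau|$, and hence
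\begin{equation}\label{eq:nondeg}
 |D\Phi'\tau|\ge c_0|\tau|\quad\text{a.e.},\qquad c_0=\tfrac12\La^{-1/2}.
\end{equation}

We claim that $\Phi'$ is bi-Lipschitz on $B_\rho$ if $\rho$ is small. This is a simple instance of local injectivity under a VMO condition; compare~\cite{MRV}. Given distinct $x,x'\in B_\rho$, let $V\subset B_{2\rho}$ be the ball with diameter $[x,x']$, and let $M=\fint_VD\Phi'$. The Sobolev--Poincar\'e inequality gives
\[
 \Big(\fint_V|D\Phi'-M|^{2n}\Big)^{\frac1{2n}}\le C\nu,\qquad\nu:=\|D^2\Phi\|_{L^n(B_{2\rho})}.
\]
With~\eqref{eq:nondeg}, this implies $|M\tau|\ge(c_0-C\nu)|\tau|$. With Morrey's inequality, it implies
\[
 |\Phi'(x)-\Phi'(x')-M(x-x')|\le C\nu|x-x'|.
\]
Here $C$ does not depend on $\rho$, and $\nu\to0$ as $\rho\to0$, which proves the claim. By invariance of domain, $U=\Phi'(B_\rho)$ is open. Let $\Theta\colon U\to B_\rho$ be the inverse of $\Phi'$, and put $f=\Phi''\circ\Theta$ and $v=Df$. Then $\Phi\circ\Theta(y)=(y,f(y))$.

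\emph{Step 2: the graph has Morrey decay.} The chain rule for bi-Lipschitz maps gives
\begin{equation}\label{eq:chain}
 D(Z\circ\Theta)=\big(DZ\,(D\Phi')^{-1}\big)\circ\Theta\qquad\text{for }Z\in W^{1,1}_\loc ,
\end{equation}
and $(D\Phi')^{-1}\in X_0(B_\rho)$ by~\eqref{eq:nondeg}. By~\eqref{eq:product} and descending induction on $a$, starting from $a=h$,
\begin{equation}\label{eq:compose}
 \|Z\circ\Theta\|_{a,\Phi'(V)}\le C\|Z\|_{a,V}\qquad\text{for all open }V\subset B_\rho\text{ and }0\le a\le h.
\end{equation}
Let $\tilde v=v\circ\Phi'=D\Phi''(D\Phi')^{-1}$. It lies in $X_0(B_\rho)$, so $v\in X_0(U)$ and the graph is a weak immersion of $U$. The block matrix $(-\tilde v,\mathrm{Id})$ annihilates $u$, so it equals $(-\tilde v,\mathrm{Id})N$. Hence
\[
 \p_i\tilde v=(-\tilde v,\mathrm{Id})\,(\p_iu)\,(D\Phi')^{-1}=(-\tilde v,\mathrm{Id})\,(N\p_iu)\,(D\Phi')^{-1}.
\]
The columns of $N\p_iu$ are the $\II_{ij}$. By~\eqref{eq:product}, \eqref{eq:chain} and~\eqref{eq:compose}, we conclude that $\|Dv\|_{1,\Phi'(V)}\le C\|\II\|_{1,V}$. Since $\Theta$ is Lipschitz, Theorem~\ref{th:decay} now gives~\eqref{eq:MorreyG} with $\delta=\beta$.

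\emph{Step 3: the graph is critical.} For $\vp\in C_c^\infty(U,\R^{m-n})$, the field $w=(0,\vp\circ\Phi')$ is admissible on $B_\rho$, and $(\Phi+tw)\circ\Theta$ is the graph map of $f+t\vp$. These two immersions have the same energy. Indeed, the transformation law of the density $L\,dx$ is a pointwise algebraic identity between the derivatives, up to order $h+1$, of the immersion and of the change of coordinates. It holds almost everywhere here, because these derivatives obey the usual chain rule by~\eqref{eq:chain} and~\eqref{eq:compose}. For the same reason, and by Lemma~\ref{lm:admissible}, the graph is critical with respect to every $\vp\in C_c^\infty(U,\R^m)$: take $w=\vp\circ\Phi'$. By Proposition~\ref{prop:graph}, $f$ is real-analytic.

\emph{Step 4: harmonic coordinates.} In the chart $\Phi'$, the immersion and its metric are analytic. In particular, harmonic coordinates exist near each point~\cite{DTK}. Let $z$ be any $g$-harmonic chart around the chosen point. Weak harmonicity is preserved by bi-Lipschitz changes of variables, so $z\circ\Theta$ solves a linear elliptic equation with analytic coefficients, and is analytic. It is also locally bi-Lipschitz, so its differential is invertible and its inverse is analytic. Therefore $\Phi\circ z^{-1}=(\Phi\circ\Theta)\circ(z\circ\Theta)^{-1}$ is analytic near the image of the chosen point. That point was arbitrary, and the proof is complete.\qed

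\end{document}
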